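\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\mc}{\mathcal}
\newcommand{\mk}{\mathfrak}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Density of fundamental Fourier coefficients]{On the density of non-zero fundamental Fourier coefficients of Siegel modular forms}
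\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F30, 11F46, Secondary 11F50, 11F66}
\keywords{Fourier coefficients, Siegel modular forms, fundamental discriminant, large sieve, neighbouring lattices}

\begin{abstract}
Let $F$ be a non-zero vector-valued Siegel modular form of degree $n\ge2$, level one and determinantal weight greater than $n/2$, non-cuspidal if $n$ is even. We prove that all but $O(X^{1-\delta})$ of the possible odd, square-free discriminants $d\le X$ carry a non-zero Fourier coefficient of $F$, and in fact at least $d^\delta$ inequivalent ones. In odd degree this replaces the lower bound $X(\log X)^{-1/2}$ of B\"ocherer and Das by an asymptotic formula with the largest possible main term. The proof combines neighbouring lattices with a large sieve for Rankin--Selberg products.
\end{abstract}

\maketitle

\section{Introduction}

Let $F(Z)=\sum_{T\in\Lambda_n}a_F(T)\exp(2\pi i\,\mathrm{tr}\,TZ)$ be a Siegel modular form on $\mathrm{Sp}(n,\Z)$ whose automorphy factor is a polynomial representation $\rho$ of $\GL(n,\C)$; we write $F\in M^n_\rho$. Here $\Lambda_n$ consists of the half-integral, positive semi-definite matrices of size $n$, and $\Lambda_n^+$ of the definite ones. The discriminant of $T$ is $d_T=\det(2T)$ for even $n$ and $d_T=\frac12\det(2T)$ for odd $n$. Coefficients with square-free $d_T$ belong to maximal lattices, and their non-vanishing is needed in several integral representations of $L$-functions. Their abundance is measured by the set
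\[
\mk S_F(X)=\{d\le X \text{ odd, square-free}\mid a_F(T)\ne0 \text{ for some } T\in\Lambda_n^+ \text{ with } d_T=d\}.
\]

Saha \cite{Sa} showed that $\#\mk S_F(X)\to\infty$ for scalar-valued cusp forms of degree $2$. B\"ocherer and Das \cite[Thm.~1.1]{BD} treated all degrees. For determinantal weight $k(\rho)\ge (n+3)/2$ they obtained $\#\mk S_F(X)\gg X(\log X)^{-1/2}$ when $n$ is odd, and $\#\mk S_F(X)\gg X^{5/8-\epsilon}$ when $n$ is even and $F$ is cuspidal. They reached $\gg X$ for scalar-valued non-cusp forms of odd degree and weight above $n+1$, and left non-cusp forms of even degree open.

There has been progress since. Washburn \cite{Wa} and Anamby--Das \cite{AD} considered higher levels; the second paper allows non-cusp forms, with the bounds $X(\log X)^{-1/2}$ and $X^{5/8-\epsilon}$. For scalar-valued cusp forms the exponent $5/8$ was raised to $1$ by J\"a\"asaari--Lester--Saha \cite{JLS} in degree $2$, and by Das--Sarkar \cite{DS} in every even degree. Both papers count sign changes, and in odd degree the bound of \cite{DS} is again $X(\log X)^{-1/2}$. For cusp forms of odd degree, Narahara \cite{Na} removed the condition on the weight from the result \cite[Thm.~5.1]{BD} that a positive proportion of the primes occur.

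We show that almost every possible discriminant occurs. Let $\mc D_n$ be the set of odd, square-free $d\ge1$, subject for even $n$ to the congruence $d\equiv(-1)^{n/2}\bmod 4$, which every odd $d_T$ satisfies.

\begin{thm}\label{main}
Let $n\ge2$ and $k(\rho)>n/2$, and let $F\in M^n_\rho$ be non-zero. If $n$ is even, suppose that $F$ is not a cusp form. There is a $\delta>0$ such that for all but $O_F(X^{1-\delta})$ of the $d\in\mc D_n$ up to $X$, there are at least $d^{\delta}$ pairwise $\GL(n,\Z)$-inequivalent $T\in\Lambda_n^+$ with $d_T=d$ and $a_F(T)\neq0$. In particular
\[
\#\mk S_F(X)=\begin{cases}\dfrac{4}{\pi^2}\,X+O_F(X^{1-\delta})&\text{if $n$ is odd},\\[2ex]
\dfrac{2}{\pi^2}\,X+O_F(X^{1-\delta})&\text{if $n$ is even}.\end{cases}
\]
The constant $\delta$ is absolute for odd $n$, and depends only on $\rho$ for even $n$.
\end{thm}

Since the saving is a power, the theorem also applies to thin sets of discriminants.

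\begin{cor}\label{primes}
For $F$ as above, all but $O_F(X^{1-\delta})$ of the primes $p\le X$ in $\mc D_n$ belong to $\mk S_F(X)$.
\end{cor}

The condition on the weight cannot be relaxed; in odd degree $n\ge3$ the theorem covers every form which is not singular. For $n=1$ and $F=\Delta$, the asymptotic formula would be equivalent to Lehmer's conjecture. Two things are \emph{not} proved here. We do not show that the exceptional set is finite. We also do not improve the known bounds for cusp forms of even degree, where the corresponding statement contains a case of Goldfeld's conjecture. See Remarks~\ref{wts} and~\ref{open}.

The earlier proofs extract one elliptic modular form from one Fourier--Jacobi coefficient $\varphi_M$. In general this cannot give full density. The form is supported on certain residue classes, it may be lacunary, and a Hecke operator $T(p)$ may annihilate it. We use a family of such forms instead, whose levels run over primes up to a small power of $X$. As in \cite{BD}, the proof has an algebraic \textit{Part~A} and an analytic \textit{Part~B}.

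\subsection*{The steps of \textit{Part~A}}
\textit{Step~1} finds one non-zero fundamental coefficient in odd degree, for all the weights allowed. It combines the induction of \cite{BD} with the Taylor expansion argument of Zagier and Yamana (see \cite{Ya}). The content of the adjoint matrix, which we control, also plays a role in \cite{Na}. \textit{Step~2} shows by strong approximation that certain sums of coefficients over Kneser neighbours do not all vanish. \textit{Step~3} deduces that for each odd, square-free $e$ there is a non-zero coefficient whose discriminant is exactly divisible by $e$ and of size $e^{O(1)}$. This is our substitute for Lehmer's conjecture. \textit{Step~4} turns that coefficient into many elliptic modular forms, attached to distinct primes, which $T(e)$ does not annihilate.

\subsection*{The steps of \textit{Part~B}}
From a large set of exceptional discriminants we first remove a common factor $e$, so that the remaining cofactors have no popular divisor. We then show that for most primes $N$, no form of the relevant type attached to $N$ vanishes on these cofactors. The tool is a large sieve over the levels, together with Linnik's device of taking powers, both in the manner of Duke and Kowalski \cite{DK}. Our forms are not eigenforms, so the sieve has to be applied to Ramakrishnan's products on $\GL(4)$. Finally, non-cusp forms of even degree are treated by applying Corollary~\ref{primes} in degree $n-1$.

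\section{Notation and preliminaries}

\subsection{General notation}
We put $A[B]=B^tAB$ and $q=\exp(2\pi i\tau)$. The letter $N$ denotes an odd prime, and $\chi_N=\left(\frac{\cdot}{N}\right)$. Implied constants may depend on $F$. The constants $c_0,c_1,\dots$ and exponents written $O(1)$ are absolute.

For an elliptic modular form $f$ put $f^{[l]}=\sum_{(m,l)=1}a_f(m)q^m$. If $f\in M_\kappa(R,\omega)$, then $f^{[l]}\in M_\kappa(Rl^2,\omega)$. For integral $\kappa\ge1$, \cite[Thm.~4.6.8(1)]{Mi} says that
\begin{equation}\label{old}
f\neq0\ \text{ and }\ \bigl(l,R/\mathrm{cond}(\omega)\bigr)=1\quad\Longrightarrow\quad f^{[l]}\ne0 .
\end{equation}
Decomposing by characters, we get $f^{[p]}\ne0$ whenever $0\ne f\in M_\kappa(\Gamma_1(R))$ and $p\nmid R$. This remains true for half-integral $\kappa>0$, as otherwise $f^2$ would be a power series in $q^p$ (cf.\ \cite[Lem.~4.2]{BD}).

\subsection{Sections of quadratic forms}
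Let $n\ge2$ and $T\in\Lambda_n$. Put $T^*=\adj(2T)$ for odd $n$ and $T^*=\frac12\adj(2T)$ for even $n$, so that $T^*\in\Lambda_n$. For $\xi\ne0$ in $\C^n$, call $U\in\GL(n,\C)$ \emph{adapted to $\xi$} if its last $n-1$ columns span the kernel of $\xi^t$. If $\xi\in\Z^n$ is primitive and $U\in\GL(n,\Z)$ is adapted to $\xi$, we call the lower right block $M\in\Lambda_{n-1}$ of $T[U]$ a \emph{section} of $T$. Then
\[
d_M=T^*[\xi].
\]
An element of $\Lambda_n$ is \emph{primitive at $p$} if it has a value prime to $p$, and \emph{primitive} if this holds for all $p$. For odd $n$,
\begin{equation}\label{prim}
T^*\text{ is primitive at $p$, if $p$ is odd and } p^2\nmid d_T, \text{ or if } p=2\nmid d_T .
\end{equation}
Indeed $2T$ then has rank at least $n-1$ modulo $p$.

\begin{lem}\label{two}
If $T\in\Lambda_n^+$ has sections of different discriminants $N$ and $N'$, then $d_T\le4NN'$.
\end{lem}

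\begin{proof}
The corresponding vectors $\xi,\xi'$ are independent. By Jacobi's identity all $2\times2$ minors of $\adj(2T)$ are divisible by $\det(2T)$. So the Gram determinant of $\xi,\xi'$ for $\adj(2T)$ is at least $\det (2T)\ge d_T$. It is at most $4NN'$.
\end{proof}

\begin{lem}\label{rep}
Let $n\ge2$, let $A\in\Lambda^+_n$ be primitive with entries of size at most $B$, and let $P\ne0$ be a homogeneous polynomial on $\C^n$ of degree at most $r$. If $Q/B^{c_0}$ is large in terms of $n$ and $r$, then at least $Q^{9/10}$ primes up to $Q$ have the form $A[\xi]$ with $\xi\in\Z^n$ and $P(\xi)\ne0$.
\end{lem}

\begin{proof}
Choose $\xi_1\in\{1,\dots,r+1\}^n$ with $P(\xi_1)\ne0$. By the Chinese remainder theorem there is a $\xi_2$, independent of $\xi_1$ and with entries $O(B)$, such that $A[\xi_2]$ is prime to $A[\xi_1]$. The binary form $A[x\xi_1+y\xi_2]$ is primitive, of discriminant $D\ll B^4$. Such a form represents $\gg |D|^{-O(1)}Q/\log Q$ primes up to $Q$ as soon as $Q\gg|D|^{O(1)}$, by \cite[Thm.~3.1]{TZ} applied to the ring class field as in \cite[\S12]{TZ}. In this plane $P$ vanishes on at most $r$ lines, and each line accounts for at most one prime.
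\end{proof}

\subsection{Jacobi forms}\label{jac}
Let $M\in\Lambda_{n-1}^+$, and let $\phi\in J_{k,M}$ be a scalar-valued Jacobi form \cite{Zi}. For $n=1$ this means an elliptic modular form of level one, and $d_M=1$. The coefficients of $\phi$ are indexed by the matrices $T=\begin{psmallmatrix}\ell&\mu^t/2\\ \mu/2&M\end{psmallmatrix}\in\Lambda_n$. They depend only on $d=d_T$ and on the class of $\mu$ in $D_M=\Z^{n-1}/2M\Z^{n-1}$. We denote them by $c(d,\mu)$, with the value $0$ if there is no such $T$. Put $d'_M=d_M$ for odd $n$ and $d'_M=4d_M$ for even $n$. The theta components
\[
h_\mu=\sum_{d\ge0}c(d,\mu)\,q^{d/d'_M}
\]
form a vector $h=(h_\mu)$ which is modular of weight $\kappa=k-\frac{n-1}2$ for the dual Weil representation on $\C^{D_M}$. We have $h_{-\mu}=(-1)^kh_\mu$.

Suppose that $d_M$ is odd and square-free. Then $D_M$ is cyclic, of order $d_M$ for odd $n$ and $2d_M$ for even $n$. After a choice of generator,
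\begin{equation}\label{supp}
d_T\equiv u\mu^2\bmod d'_M
\end{equation}
for a fixed unit $u$. If $\phi\ne0$, then $h_\mu\ne0$ for some generator $\mu$ of $D_M$ \cite[Prop.~3.5]{BD}.

If moreover $n$ is odd, we use the following standard facts (see \cite{St} for the formulas). The representation factors through $\SL(2,\Z/d_M\Z)$, and it is the tensor product over $p\mid d_M$ of Weil representations of $\SL(2,\mathbf F_p)$. Each of these is the sum of two irreducible pieces $W_p^\pm$, the even and the odd functions on $\mathbf F_p$, of dimension $(p\pm1)/2$. Upper triangular matrices multiply the value at $0$ by the Legendre symbol of a diagonal entry. If $d_M=N$ and $\gamma\equiv\mathrm{diag}(a,a^{-1})\bmod N$, then $h_\mu|\gamma=\chi_N(a)h_{a\mu}$.

\subsection{Siegel modular forms}
Let $V$ be the space of $\rho$. The determinantal weight $k(\rho)$ is the largest $k$ for which $\det^{-k}\otimes\rho$ is polynomial. For $U\in\GL(n,\Z)$,
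\begin{equation}\label{equi}
a_F(T[U])=\rho(U^t)\,a_F(T).
\end{equation}
The Fourier--Jacobi coefficient $\varphi_M(\tau,z_2,\dots,z_n)$ collects the $a_F(T)$ with lower right block $M$. We quote two results of \cite{BD}.
\begin{itemize}
\item[(F1)] If $n\geq 2$ and $F\ne0$, there is a non-zero $F^o\in M^{n-1}_{\rho^o}$ with $k(\rho^o)\ge k(\rho)$, such that $a_{F^o}(M)\ne0$ implies $\varphi_M\ne0$ \cite[Prop.~3.1]{BD}.
\item[(F2)] If $M\in\Lambda_{n-1}^+$ and $\varphi_M\ne0$, then in a suitable basis of $V$ some coordinate of $\varphi_M$ is a non-zero element of $J_{k',M}$ with $k'\ge k(\rho)$ \cite[Prop.~3.4]{BD}.
\end{itemize}

We also need a version of (F2) which retains a prescribed coefficient. Let $\rho$ be irreducible, put $k=k(\rho)$, and let $V^\circ$ be the space of linear forms $\beta$ on $V$ with
\begin{equation}\label{beta}
\beta\circ\rho\begin{psmallmatrix}y&*\\0&1_{n-1}\end{psmallmatrix}=y^k\beta\qquad(y\in\C^\times).
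\end{equation}
Since $k$ is the last entry of the highest weight of $\rho$, highest weight theory shows that $V^\circ$ is the full space of linear forms invariant under the matrices $\begin{psmallmatrix}1&*\\0&1_{n-1}\end{psmallmatrix}$. It is therefore non-zero, stable under $\GL(n-1)$, and dual to the space of vectors fixed by all $\rho\begin{psmallmatrix}1&0\\ *&1_{n-1}\end{psmallmatrix}$. The automorphy factors of the Jacobi group are matrices of the shape in \eqref{beta}. Hence $\beta\circ\varphi_M\in J_{k,M}$ for all $\beta\in V^\circ$.

\begin{lem}\label{gen}
Let $\rho$ be irreducible and $0\neq v\in V$. There is a homogeneous polynomial $P_v\ne0$, of degree depending only on $\rho$, with the following property. If $P_v(\xi)\ne0$ and $U$ is adapted to $\xi$, then $\beta(\rho(U^t)v)\ne0$ for some $\beta\in V^\circ$.
\end{lem}

\begin{proof}
Two matrices adapted to $\xi$ differ by a right factor whose transpose preserves $V^\circ$. So the conclusion depends only on $\xi$. For $\beta\ne0$ the polynomial $U\mapsto\beta(\rho(U^t)v)$ is non-zero, by irreducibility. Thus the conclusion holds for some $\xi$ with first coordinate $\xi_1\ne0$. Let $U_\xi$ have the columns $\xi_1\mathbf e_1$ and $\xi_1\mathbf e_i-\xi_i\mathbf e_1$ for $2\le i\le n$. Then $P_v(\xi)=\xi_1\,\beta(\rho(U_\xi^t)v)$ will do, for a suitable $\beta$.
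\end{proof}

\section{Part~A: algebraic aspects}

\subsection{Step 1: One fundamental coefficient}

\begin{lem}\label{cop}
Let $n\geq1$, and let $M\in\Lambda^+_{n-1}$ have odd, square-free discriminant. Let $0\ne\phi\in J_{k,M}$ with $k>\frac{n-1}2$, and let $R\ge1$. Then $c(d,\mu)\ne0$ for some $\mu$ and some $d$ prime to $2d_MR$. If $n$ is odd, $d$ may be taken square-free.
\end{lem}

\begin{proof}
Take a generator $\mu$ with $h_\mu\ne0$. Then $f(\tau)=h_\mu(d'_M\tau)$ is a form on $\Gamma_1(d_M'^2)$, and its exponents are prime to $d'_M$ by \eqref{supp}. Remove the multiples of the other primes dividing $2R$, one prime at a time. By the remark after \eqref{old}, we arrive at $f^{[2d_MR]}\ne0$.

Let $n$ be odd, so that the weight is integral. For $d$ prime to $2d_MR$ we then have $a_f(d)=\sum_iw_i\lambda_i(d)$. Here the $w_i$ are non-zero, and the $\lambda_i$ are systems of Hecke eigenvalues, any two of which differ at infinitely many primes. Suppose that such a sum vanishes on all square-free $d$ prime to a fixed integer. Choose a further prime $p$ with $\lambda_1(p)\ne\lambda_2(p)$. Comparing $d$ with $pd$ gives a shorter non-trivial relation of the same kind. A relation of length one fails at $d=1$, so none exists.
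\end{proof}

\begin{prop}\label{seed}
Let $n\ge1$, $k(\rho)\ge n/2$ and $0\ne F\in M^n_\rho$. There is a $T\in\Lambda_n^+$ with $a_F(T)\neq0$ and $d_T$ odd, whose lower right block has an odd, square-free discriminant prime to $d_T$. If $n$ is odd, $d_T$ may be taken square-free.
\end{prop}

\begin{proof}
By (F2) and Lemma~\ref{cop}, it suffices to find a non-zero Fourier--Jacobi coefficient whose index has odd, square-free discriminant. For $n=1$ there is nothing to find.

Let $n\geq2$. By induction and (F1) there is an $M\in\Lambda_{n-1}^+$ with $\varphi_M\ne0$, whose lower right block $M_0$ has odd, square-free discriminant. Take $\phi\in J_{k',M}$ from (F2), and write
\[
\phi=z_2^j\,\phi'(\tau,z_3,\dots,z_n)+O(z_2^{j+1}),\qquad\phi'\ne0.
\]
Comparing lowest terms in the transformation laws gives $\phi'\in J_{k'+j,M_0}$. By Lemma~\ref{cop}, $\phi'$ has a non-zero coefficient at some $M'\in\Lambda^+_{n-1}$ with $d_{M'}$ prime to $d_M$. That coefficient is a linear combination of coefficients of $\phi$ at matrices which give $M'$ when the second row and column are deleted.

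Hence there is a $T_1\in\Lambda_n$ with $a_F(T_1)\ne0$ which has both $M$ and $M'$ as sections. So $T_1^*$ is primitive. If $T_1$ is definite, $T_1^*$ represents an odd prime by Lemma~\ref{rep}. Otherwise $T_1^*$ has rank one and represents $1$. By \eqref{equi}, the corresponding section of $T_1$ is an index as required.
\end{proof}

\textbf{In the rest of Part~A, $n\ge3$ is odd, $\rho$ is irreducible, $k=k(\rho)>n/2$ and $F\neq0$.} Thus $\kappa=k-\frac{n-1}2$ is a positive integer. We fix $S\in\Lambda_n^+$ with $a_F(S)\ne0$ and with $d_0=d_S$ odd and square-free.

\subsection{Step 2: Sums over neighbouring lattices}
Give $\Q^n$ the quadratic form $S[x]$ and the bilinear form $\langle x,y\rangle=2x^tSy$. Let $s_x$ be the reflection in $x$, and let $\theta$ be the spinor norm. For a lattice $L=g\Z^n$ in the genus of $\Z^n$ put
\[
a(L)=\rho(g^t)^{-1}a_F(S[g]).
\]
By \eqref{equi} this does not depend on $g$. Moreover $a(\gamma L)=\rho(\gamma^t)^{-1}a(L)$ for $\gamma\in\SO(S,\Q)$.

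Let $p\nmid2d_0$, so that $L_p=L\otimes\Z_p$ is self-dual, and let $\mk l\subset L/pL$ be an isotropic line. Exactly one self-dual lattice other than $L_p$ contains $\{y\in L_p\mid\langle y,\mk l\rangle\equiv0\bmod p\}$. This is the \emph{neighbour} of $L_p$ along $\mk l$. It equals $s_xL_p$ for any $x\in L_p$ which spans $\mk l$ modulo $p$ and satisfies $p\,\|\,S[x]$. By the elementary divisor theorem for orthogonal groups, any two self-dual lattices in $\Q_p^n$ are joined by a chain of neighbours.

Let $e$ be square-free and prime to $2d_0$. An \emph{$e$-cube} $\mc C$ consists of a lattice $L$ in the genus and an isotropic line $\mk l_p\subset L/pL$ for each $p\mid e$. Its vertices are the lattices $L^{(r)}$ for $r\mid e$, obtained from $L$ by passing to the neighbour along $\mk l_p$ at every $p\mid r$. Put $a(\mc C)=\sum_{r\mid e}a(L^{(r)})$.

\begin{prop}\label{cube}
For every square-free $e$ prime to $2d_0$ there is an $e$-cube with $a(\mc C)\ne0$.
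\end{prop}

\begin{proof}
For $e=1$ take $\Z^n$. Suppose that $a(\mc C)\ne0$ for an $e$-cube $\mc C$ based at $L$, that $p\nmid2d_0e$, and that $a$ vanishes on all $ep$-cubes. For a self-dual $K\subset\Q_p^n$, let $\mc C_K$ arise from $\mc C$ on replacing $L_p$ by $K$. Our assumption gives $a(\mc C_K)=-a(\mc C_{K'})$ whenever $K$ and $K'$ are neighbours.

For a prime $p'\ne p$ let $G_{p'}\subset\SO(S,\Q_{p'})$ be the stabiliser of all the lattices $L^{(r)}_{p'}$. Let $\Gamma$ be the group of $\gamma\in\SO(S,\Q)$ which lie in every $G_{p'}$. Take $\gamma\in\Gamma$ and a chain of neighbours, of length $j$, from $L_p$ to $\gamma L_p$. Then $\gamma$ is a product of $j$ reflections $s_x$ with $p\,\|\,S[x]$ and of an element of $\mathrm O(L_p)$. The latter group is generated by reflections in vectors of unit norm \cite[92:4]{OM}. So $j\equiv v_p(\theta(\gamma))\bmod2$, and
\begin{equation}\label{sign}
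\rho(\gamma^t)^{-1}a(\mc C)=a(\mc C_{\gamma L_p})=(-1)^{v_p(\theta(\gamma))}a(\mc C)\qquad(\gamma\in\Gamma).
\end{equation}

As $n\ge3$, the form $S$ is isotropic at $p$, and the spin group has strong approximation away from $p$ \cite[Thm.~7.12]{PR}. So the elements of $\Gamma$ of trivial spinor norm are dense in $\SO(S,\R)$. Consequently the left side of \eqref{sign} equals $a(\mc C)$ for \emph{every} $\gamma\in\SO(S,\R)$. We get a contradiction once we find a $\gamma\in\Gamma$ with $\theta(\gamma)=p$.

Each $\theta(G_{p'})$ contains all units. Indeed, if $p'\nmid e$ then $L_{p'}$ has a self-dual binary summand, because $d_0$ is odd and square-free. This summand represents every unit, and the corresponding reflections preserve $L_{p'}$. If $p'\mid e$, the two lattices at $p'$ are $(\Z_{p'}x+\Z_{p'}y)\perp L'$ and $(\Z_{p'}p'^{-1}x+\Z_{p'}p'y)\perp L'$ for a hyperbolic pair $x,y$. For a unit $u$, the map $x\mapsto ux$, $y\mapsto u^{-1}y$ preserves both and has spinor norm $u$.

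Now choose $\gamma_0\in\SO(S,\Q)$ with $\theta(\gamma_0)=p$ \cite[101:8]{OM}. Every coset $\gamma_0G_{p'}$ meets the kernel of $\theta$. By strong approximation there is a rational $\gamma_1$ of trivial spinor norm in all these cosets. Then $\gamma=\gamma_1^{-1}\gamma_0$ is as required.
\end{proof}

\subsection{Step 3: Discriminants with a prescribed divisor}

\begin{prop}\label{div}
For every odd, square-free $e$ there is a $T_e\in\Lambda_n^+$ such that $a_F(T_e)\ne0$, the form $T_e^*$ is primitive, and $d_{T_e}=em_0$ with $(m_0,e)=1$ and $m_0\ll e^{c_1}$.
\end{prop}

\begin{proof}
Write $e=e_0e_1$ with $e_0=(e,d_0)$. If $e_1=1$, take $T_e=S$ and use \eqref{prim}. Otherwise take an $e_1$-cube with $a(\mc C)\ne0$. We change coordinates by means of a reduced basis of its lattice $L$, and keep the name $S$ for the Gram matrix. Then $L=\Z^n$, and the entries of $S$ are bounded independently of $e$. Put $v=a(\mc C)$.

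\emph{Choice of a section.} Let $\Xi$ be the lattice of those $\xi\in\Z^n$ for which $x=(2S)^{-1}\xi$ reduces into $\mk l_p$ for all $p\mid e_1$. It contains $e_1\Z^n$, so it has a basis with entries at most $e_1$. Since $S^*[\xi]=4d_0S[x]$, the form $S^*/e_1$ is integer-valued on $\Xi$. It is primitive at $p\nmid e_1$ by \eqref{prim}. It is primitive at $p\mid e_1$ because $\mk l_p$ has a lift $x$ with $p\,\|\,S[x]$. Lemma~\ref{rep} gives a $\xi\in\Xi$ and a prime $N$ with
\[
P_v(\xi)\ne0,\qquad S^*[\xi]=e_1N,\qquad N\nmid2ed_0,\qquad N\ll e^{O(1)}.
\]
As $e_1N$ is square-free, $\xi$ is primitive. Let $U\in\GL(n,\Z)$ be adapted to $\xi$, and let $M$ be the resulting section, so that $d_M=e_1N$. Choose $\beta\in V^\circ$ with $\beta(\rho(U^t)v)\ne0$. Let $c(d,\mu)$ and $h$ belong to $\beta\circ\varphi_M$.

\emph{The cube as a sum of coefficients.} For $p\mid e_1$ the neighbour along $\mk l_p$ is $s_xL_p$. Checking locally, we get $L^{(r)}\cap x^\perp=L\cap x^\perp$ and $\langle x,L^{(r)}\rangle=\Z$. Hence $L^{(r)}=U_r\Z^n$, where $U_r$ arises from $U$ by adding a vector of $x^\perp$ to the first column $y$. By \eqref{beta}, $\beta\circ\rho(U_r^t)=\beta\circ\rho(U^t)$.

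Modulo $L_p\cap x^\perp$, the first column of $U_r$ is $-s_xy$ if $p\mid r$, and $y$ otherwise. So $S[U_r]$ has lower right block $M$, discriminant $d_0$, and class $\sigma_r\mu_0\in D_M$. Here $\mu_0$ is the class of $S[U]$, and $\sigma_r$ changes the sign of the $p$-components for $p\mid r$. Therefore
\begin{equation}\label{even}
\sum_{r\mid e_1}c(d_0,\sigma_r\mu_0)=\sum_{r\mid e_1}\beta\bigl(\rho(U_r^t)\,a(L^{(r)})\bigr)=\beta(\rho(U^t)v)\ne0.
\end{equation}

\emph{Passage to an imprimitive component.} Define $H=(H_\mu)$ by
\[
H_\mu=\sum_{r\mid e_1}\ \sum_{d\equiv d_0\bmod e_0^2}c(d,\sigma_r\mu)\,q^{d/d_M}.
\]
By \eqref{even}, $H\ne0$. The congruence on $d$ is imposed by a linear combination of translations by multiples of $d_M/e_0^2$. Conjugation by such a translation takes $\gamma\in\Gamma(e_0^4)$ to an integral matrix congruent to $\gamma$ modulo $d_M$. Hence $H$ transforms like $h$ under $\Gamma(e_0^4)$, and this group maps onto $\SL(2,\Z/d_M\Z)$.

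The values of $H$ lie in $\bigotimes_{p\mid e_1}W_p^+\otimes W_N^{\pm}$, the sign being $(-1)^k$. This representation is irreducible, so they span it. In particular $H_\nu\ne0$ for $\nu=e_1\in\Z/e_1N\Z$. Put
\[
f(\tau)=H_\nu(N\tau)=\sum_m a_f(m)q^m,\qquad m=d/e_1 .
\]
By \eqref{supp} the exponents $m$ are integers prime to $N$. By section~\ref{jac} and periodicity, $f$ transforms under $\Gamma_0(e_1)\cap\Gamma_1(e_0^4N^2)$ with the character $\bigl(\frac{\cdot}{e_1}\bigr)$. So every nebentypus occurring in $f$ has conductor divisible by $e_1$, and \eqref{old} gives $f^{[e_1]}\ne0$.

The form $f^{[e_1]}$ has level $e_1^3e_0^4N^2$. By the valence formula it has a non-zero coefficient at some $m\ll e^{O(1)}$. As $\sigma_r\nu=\nu$, we obtain $c(d,\nu)\ne0$ for $d=e_1m$, where $(m,e_1N)=1$ and $d\equiv d_0\bmod e_0^2$. Each prime of $e$ therefore divides $d$ exactly once. Let $T_e$ be a corresponding matrix. The form $T_e^*$ represents $e_1N$, and by \eqref{prim} it is primitive at the primes dividing $e_1N$. So it is primitive.
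\end{proof}

\subsection{Step 4: A family of elliptic modular forms}

\begin{defi}
Let $N\ge5$ be prime. A cuspidal newform of weight $\kappa$ is \emph{of type $N$} if its level divides $N^2$ and it is not a twist of a form of level one. Let $\mc A(N)$ be the set of forms $g$ with $g^{[N]}\neq0$ which satisfy one of the following:
\begin{itemize}
\item[(i)] $g\in M_\kappa(N,\chi_N)$;
\item[(ii)] $g\in S_\kappa(N^2,\omega)$ for some $\omega$, and $g$ involves only newforms of type $N$.
\end{itemize}
\end{defi}

In case (i) the newforms involved have level exactly $N$, so they too are of type $N$.

\begin{prop}\label{fam}
Let $e$ be odd and square-free, and let $Q/e^{c_2}$ be large in terms of $F$. For at least $Q^{5/6}$ primes $N\le Q$ there is a $g_N\in\mc A(N)$ with the following property. If $(m,eN)=1$ and $a_{g_N}(m)\ne0$, then some $T\in\Lambda_n^+$ with $d_T=em$ and $a_F(T)\ne0$ has a section of discriminant $N$.
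\end{prop}

\begin{proof}
Take $T_e$ reduced, so that $T_e^*$ has entries $O(em_0)$, and put $v=a_F(T_e)$. By Lemma~\ref{rep}, at least $Q^{5/6}$ primes $N\le Q$ with $N\nmid6em_0$ have the form $T_e^*[\xi]$ with $P_v(\xi)\ne0$. Fix one, and let $M$ be the corresponding section. By Lemma~\ref{gen} and \eqref{equi}, some $\beta\circ\varphi_M$ has a coefficient $c(em_0,\mu)\ne0$.

If $k$ is even put $f=\sum_\mu h_\mu(N\tau)$. This is a multiple of the Fricke transform of $h_0$, so it lies in $M_\kappa(N,\chi_N)$. If $k$ is odd, choose an odd character $\psi\bmod N$ and put $f=\sum_\mu\psi(\mu)h_\mu(N\tau)$. Now $h_0=0$, and no other component has a constant term by \eqref{supp}. Hence $f\in S_\kappa(N^2,\chi_N\psi)$. In both cases, for $N\nmid d$, the coefficient $a_f(d)$ is zero if $d\equiv u\mu^2\bmod N$ has no solution, and is a non-zero multiple of $c(d,\mu)$ otherwise.

We check that for odd $k$ only newforms of type $N$ occur. Let $f_0$ be an eigenform of level one. The functions $f_0(\tau)$, $f_0(N\tau)$ and $f_0((\tau+j)/N)$, for $j\bmod N$, span an $\SL(2,\mathbf F_N)$-module whose constituents are trivial or Steinberg, of dimension $1$ or $N$. The $h_\mu$ span an irreducible module of dimension $(N-1)/2$. So the two modules are orthogonal for the Petersson product. After $\tau\mapsto N\tau$, the first one contains all twists of $f_0$ by characters modulo $N$, and also $f_0(N^i\tau)$ for $0\le i\le2$. Thus $f$ is orthogonal to all of these.

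Put $g_N=T(e)f$. Then $a_{g_N}(m)=a_f(em)$ for $(m,e)=1$. This gives the stated property, and also $a_{g_N}(m_0)\neq0$. Hence $g_N\in\mc A(N)$.
\end{proof}

\section{Part~B: The analytic part}

\subsection{Rankin--Selberg estimates}
Fix an integer $\kappa\ge1$. For $f$ of type $N$ and $p\ne N$, let $\lambda_f(p)=a_f(p)p^{(1-\kappa)/2}$. We set $\lambda_f(N)=0$ and $\alpha_f(p)=|\lambda_f(p)|^2-1$. By Deligne and Deligne--Serre, $|\lambda_f(p)|\le2$. We use the following results.
\begin{itemize}
\item The adjoint lift $\Ad f$ is a self-dual isobaric representation of $\GL(3)$ with trivial central character, whose coefficient at $p\ne N$ is $\alpha_f(p)$. The characters among its constituents are the $\chi\neq1$ with $f\otimes\chi=f$, each occurring once. If there is none, $\Ad f$ is cuspidal \cite{GJ}. Otherwise we call $f$ \emph{dihedral}.
\item The product $f\boxtimes\bar g$ exists as an isobaric representation of $\GL(4)$. If $\Ad f\cong\Ad g$, then $g$ is a twist of $f$ \cite[Thm.~M, Thm.~4.1.2]{Ra}.
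\item An isobaric representation is determined by almost all of its local components. For unitary cuspidal $\pi,\pi'$, the function $L(s,\pi\times\tilde\pi')$ has a simple pole at $1$ if $\pi\cong\pi'$, and is finite and non-zero there otherwise. In the second case it is entire, if the degrees differ or the central characters have finite order \cite{JS,MW,Sh}.
\end{itemize}

Let $\vartheta$ be a function on the primes, built from objects attached to $N$ and $N'$. We say that $\vartheta$ \emph{oscillates} if, for $p\nmid NN'$, the number $\vartheta(p)$ is the $p$-th coefficient of an entire function $L(s,\Pi\times\tilde\Pi')$. Here each of $\Pi,\Pi'$ is an isobaric sum, of degree at most $4$, of representations $1$, $f$, $\Ad f$, $f\boxtimes\bar g$ and their twists by $\chi_N$ or $\chi_{N'}$. For example, $\lambda_f\bar\lambda_g$ oscillates when $f\ne g$.

\begin{lem}\label{osc}
Let $f,g,f_1,\dots,f_4$ be of type $N$ with a common nebentypus. Let $f',g'$ be of type $N'\ne N$ with a common nebentypus.
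\begin{itemize}
\item[(i)] $\alpha_f\alpha_{f'}$ oscillates.
\item[(ii)] If $f\ne g$ and $f'\ne g'$, then $\lambda_f\bar\lambda_g\bar\lambda_{f'}\lambda_{g'}$ oscillates.
\item[(iii)] If no $f_i$ is dihedral, then $\lambda_{f_1}\bar\lambda_{f_2}\bar\lambda_{f_3}\lambda_{f_4}$ oscillates, unless the $f_i$ fall into two pairs whose members are equal or differ by the twist by $\chi_N$.
\item[(iv)] There are $O(N^{1/2}\log N)$ dihedral forms of type $N$ with a given nebentypus.
\end{itemize}
\end{lem}

\begin{proof}
A character which twists $f$ into $g$ has trivial square and is unramified outside $N$. Hence
\begin{equation}\label{tw}
\Ad f\cong\Ad g\quad\Longrightarrow\quad g\in\{f,\ f\otimes\chi_N\}.
\end{equation}
For the same reason, a dihedral $f$ has $\Ad f=\chi_N\boxplus\pi$, with $\pi$ cuspidal of central character $\chi_N$. Also $f'$ is not a twist of $f$, since otherwise some twist of $f$ would have level one. So $\Ad f$ and $\Ad f'$ have no common constituent. This gives (i).

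We record two facts about $\Pi=f_1\boxtimes\bar f_2$, valid for arbitrary newforms. First, away from the levels,
\[
L(s,\Pi\times\tilde\Pi)=\zeta(s)L(s,\Ad f_1)L(s,\Ad f_2)L(s,\Ad f_1\times\Ad f_2).
\]
So $\Pi$ is cuspidal if $\Ad f_1$ and $\Ad f_2$ have no common constituent. Second, the exterior square of an unramified parameter of $\Pi$ is the parameter of $\Ad f_1\boxplus\Ad f_2$, twisted by the quotient of the two nebentypus characters. So $\Pi$ and this quotient determine $\Ad f_1\boxplus\Ad f_2$.

For (ii), suppose first that $g=f\otimes\chi_N$ and $g'=f'\otimes\chi_{N'}$. Then $f$ and $f'$ are not dihedral. Take $\Pi=(1\boxplus\Ad f)\otimes\chi_N$ and $\Pi'=(1\boxplus\Ad f')\otimes\chi_{N'}$. Their constituents have central characters $\chi_N$ and $\chi_{N'}$ respectively, so none is common. In all other cases take the cuspidal representations $\Pi=f\boxtimes\bar f'$ and $\Pi'=g\boxtimes\bar g'$. An isomorphism between them would give $\Ad f\cong\Ad g$ and $\Ad f'\cong\Ad g'$. By \eqref{tw} we would be in the first case.

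For (iii) take $\Pi=f_1\boxtimes\bar f_2$ and $\Pi'=f_3\boxtimes\bar f_4$. If $\Ad f_1\cong\Ad f_2$ and $\Ad f_3\cong\Ad f_4$, the forms are paired by \eqref{tw}. Otherwise one of $\Pi,\Pi'$ is cuspidal, and a pole requires $\Pi\cong\Pi'$. Then $\{\Ad f_1,\Ad f_2\}=\{\Ad f_3,\Ad f_4\}$, and again the forms are paired.

Finally, a dihedral form of type $N$ comes from a Hecke character of the quadratic field of discriminant $\pm N$, whose conductor divides the prime $\mk n$ above $N$. There are boundedly many infinity types, and the nebentypus fixes the character on $(\mc O/\mk n)^\times=\mathbf F_N^\times$. So (iv) follows from the usual bound for the class number.
\end{proof}

Fix a smooth function $\Psi\ge0$ on $[0,\infty)$ which equals $1$ on $[0,1]$ and vanishes beyond $2$. Let $\vartheta$ be multiplicative with $|\vartheta(p^j)|\le16^j$, and with $\vartheta(p^j)=0$ for $p<200$ and $j\geq1$. Let $N,N'\le Q$ and $Y\ge2$. Then
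\begin{equation}\label{basic}
\sum_m\vartheta(m)\Psi(m/Y)\ll\begin{cases}Y(\log Y)^{16}&\text{always},\\ Q^{c_3}Y^{3/4}&\text{if $\vartheta$ oscillates}.\end{cases}
\end{equation}
The first bound comes from $\sum_{m\le2Y}|\vartheta(m)|/m\ll(\log Y)^{16}$. For the second, $\sum\vartheta(m)m^{-s}$ is $L(s,\Pi\times\tilde\Pi')$ times an Euler product which is holomorphic and $\ll Q^{O(1)}$ in $\Re s\ge3/4$. The $L$-function has degree at most $16$, archimedean parameters bounded in terms of $\kappa$, and conductor $Q^{O(1)}$ \cite{BH}. We apply Mellin inversion, move the line to $\Re s=3/4$, and use the convexity bound \cite[Ch.~5]{IK}.

We combine \eqref{basic} with the inequality
\begin{equation}\label{ls}
\sum_N|\langle x,v_N\rangle|^2\le\|x\|^2\max_N\sum_{N'}|\langle v_N,v_{N'}\rangle|,
\end{equation}
where now $\langle x,y\rangle=\sum_m x(m)\overline{y(m)}\Psi(m/Y)$. It holds because the norm of a Gram matrix is at most its largest absolute row sum. Put
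\[
c_4=4c_3+20,\qquad Q=X^{1/c_4},\qquad\text{so that}\qquad Q^{c_3+5}X^{3/4}=X.
\]

\subsection{Sets without popular divisors}
For a finite set $\mc M$, we write $\E$ and $\Pb$ for the average and the proportion over $m\in\mc M$. Let $0<\eta<1/2$ and $R=(\log X)^{1/\eta}$. A set $\mc M\subset[1,X]$ of square-free integers is \emph{$\eta$-regular} if
\begin{itemize}
\item[(a)] $\#\mc M\ge X^{1-\eta}$;
\item[(b)] no $m\in\mc M$ has a prime factor $p\le R$;
\item[(c)] $\Pb(r\text{ divides }m)\le r^{\eta-1}$ for all $r\ge1$.
\end{itemize}

\begin{lem}\label{reg}
Put $\delta_0=\eta^3/10$, and let $X$ be large in terms of $\eta$. Any set $\mc Z\subset[1,X]$ of at least $X^{1-\delta_0}$ square-free integers contains a set $e\mc M$ with $e\le X^\eta$ and $\mc M$ $\eta$-regular.
\end{lem}

\begin{proof}
Put $Y=X^{\eta^2/5}$. The number of square-free $d\le X$ whose $R$-smooth part exceeds $Y$ is at most
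\[
XY^{-\eta}\prod_{p\le R}(1+p^{\eta-1})=X^{1-2\delta_0+o(1)},
\]
because $\sum_{p\le R}p^{\eta-1}\ll_\eta R^\eta/\log R=o(\log X)$. So some $s\le Y$ is the $R$-smooth part of at least $X^{1-\delta_0}/(2Y)\ge X^{1-\eta^2/3}$ elements of $\mc Z$. Let $\mc M_0$ be the set of their cofactors.

Choose $l\geq1$ to maximise $l^{1-\eta}\,\#(\mc M_0\cap l\Z)$. The maximum is at least $\#\mc M_0$ and at most $Xl^{-\eta}$, so $l\le X^{\eta/3}$. Take $e=sl$ and $\mc M=l^{-1}(\mc M_0\cap l\Z)$. Then $\#\mc M\ge\#\mc M_0/l$, which gives (a). Property (b) is clear, and (c) follows on comparing $l$ with $lr$.
\end{proof}

\subsection{Non-vanishing on regular sets}

\begin{prop}\label{uniq}
Let $0<\eta\le1/(100c_4)$, let $X$ be large in terms of $\kappa$ and $\eta$, and let $\mc M$ be $\eta$-regular. For all but $Q^{3/4}$ of the primes $5\le N\le Q$, every $g\in\mc A(N)$ satisfies
\[
\Pb\bigl(N\nmid m,\ a_g(m)\ne0\bigr)\ge Q^{-2/3}.
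\]
\end{prop}

\begin{proof}
Note that $X^\eta\le Q^{1/100}$. All multiplicative functions below are set to zero at powers of primes $p<200$. By (b) this changes nothing on $\mc M$.

\emph{The diagonal terms.} We claim that for all but $X^{13\eta}$ primes $N\le Q$,
\begin{equation}\label{diag}
\E\prod_{p\mid m}(1+\alpha(p))\ge\tfrac34 .
\end{equation}
Here $\alpha$ is any $\alpha_f$ with $f$ of type $N$, or else $\chi_N$ with its value at $N$ changed to $-1$.

Extend $\alpha$ completely multiplicatively, and let $P(r)$ be the proportion of $m$ divisible by $r$. By (b), the left side of \eqref{diag} equals
\[
1+\sum_{U}\Sigma_\alpha(U),\qquad\Sigma_\alpha(U)=\sum_{U<r\le2U}\alpha(r)P(r),
\]
where $U$ runs over the numbers $2^iR\le X$ with $i\geq0$. Since $\sum_UU^{-\eta}\ll_\eta1/\log X$, it suffices to have $|\Sigma_\alpha(U)|\le U^{-\eta}$ for all $U$.

Fix $U$. Let $j$ be least with $U^j\ge X$, and put $Y=(2U)^j$. Then $U^j\le X^2$, $j\le\log X$ and $2^j=X^{o(1)}$. We have $\Sigma_\alpha(U)^j=\sum_{l\le Y}x(l)\alpha(l)$, with $x$ independent of $\alpha$. An integer $l$ in the support of $x$ has at most $\log l/\log R$ prime factors, counted with multiplicity. So it has at most $(\log X)^{\log l/\log R}=l^\eta$ ordered factorisations into $j$ factors. By (c),
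\[
|x(l)|\le U^{j(\eta-1)}Y^\eta,\qquad\text{hence}\qquad Y\|x\|^2\le X^{8\eta+o(1)}.
\]
Treat the two kinds of $\alpha$ separately, and choose one $\alpha$ for each $N$ in any set of primes up to $Q$. The product of two of these with different $N$ oscillates, by Lemma~\ref{osc}(i) or because $\chi_N\chi_{N'}\neq1$. As $Y\ge X$, \eqref{basic} and \eqref{ls} give
\[
\sum_N|\Sigma_\alpha(U)|^{2j}\le X^{8\eta+o(1)}.
\]
A term with $|\Sigma_\alpha(U)|>U^{-\eta}$ contributes at least $X^{-4\eta}$. So at most $X^{12\eta+o(1)}$ primes admit such an $\alpha$. There are $O(\log X)$ values of $U$, and the claim follows.

\emph{Eisenstein series.} For each $N$ at which the proposition fails, choose an offending $g\in\mc A(N)$. From now on $N$ runs over these primes. For square-free $m$ prime to $N$,
\begin{equation}\label{dec}
a_g(m)=\bigl(\gamma+\gamma'\chi_N(m)\bigr)\prod_{p\mid m}\bigl(p^{\kappa-1}+\chi_N(p)\bigr)+m^{(\kappa-1)/2}\,b_N(m),\qquad b_N=\sum_fw_f\lambda_f .
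\end{equation}
Here $\gamma,\gamma'$ are constants, with $\gamma'=0$ if $\kappa=1$. The sum is over $O(N^2)$ forms of type $N$ with a common nebentypus. We extend each $\lambda_f$ to a multiplicative function supported on square-free integers.

From now on take $Y=X$. By \eqref{ls}, with $x$ the indicator function of $\mc M$, we have $\sum_N|\E\chi_N|^2\le Q^{0.02}$. Discard the primes with $|\E\chi_N|>1/4$, and those where \eqref{diag} fails. Suppose that all $w_f$ vanish for a remaining $N$. If $\kappa\ge2$, then $a_g(m)\ne0$ on one of the sets $\{\chi_N(m)=\pm1\}$. Each has proportion at least $1/3$, since $P(N)\le R^{\eta-1}$. If $\kappa=1$, then \eqref{diag} and the divisor bound show that $N\nmid m$ and $a_g(m)\ne0$ for a proportion $X^{-o(1)}$ of the $m$. Both conclusions contradict the choice of $g$. So we may normalise $\sum|w_f|^2=1$, and then $\sum|w_f|\ll Q$.

\emph{Moments.} By \eqref{basic} we have $\|b_N\|^2\le X^{1+o(1)}$. Split $b_N=b'+b''$ into its dihedral and non-dihedral parts; the same bound holds for $\|b'\|^2$. By Lemma~\ref{osc}(iv), $|b'(m)|^2\le Q^{1/2}X^{o(1)}$ for $m\le 2X$. In the expansion of $|b''|^4$, the paired quadruples of Lemma~\ref{osc}(iii) have total weight $O(1)$. The others contribute $O(Q^{c_3+4}X^{3/4})$ to the sum over $m$. Hence
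\begin{equation}\label{four}
\sum_m|b_N(m)|^4\Psi(m/X)\le Q^{1/2}X^{1+o(1)},\qquad\text{and so}\qquad\E|b_N|^4\le Q^{0.52}.
\end{equation}

Put
\[
u_N=|b_N|^2-\sum_f|w_f|^2|\lambda_f|^2=\sum_{f_1\ne f_2}w_{f_1}\bar w_{f_2}\lambda_{f_1}\bar\lambda_{f_2}.
\]
By \eqref{four} and the divisor bound, $\|u_N\|^2\le Q^{1/2}X^{1+o(1)}$. For $N\ne N'$, Lemma~\ref{osc}(ii) gives $\langle u_N,u_{N'}\rangle\ll Q^{c_3+4}X^{3/4}$. The same bound holds for $\langle b_N,b_{N'}\rangle$ and $\langle\chi_Nb_N,\chi_{N'}b_{N'}\rangle$, because forms of different types are not twists of each other. So \eqref{ls} yields
\[
\sum_N|\E u_N|^2\le Q^{0.52},\qquad\sum_N\bigl(|\E b_N|^2+|\E\chi_Nb_N|^2\bigr)\le Q^{0.02}.
\]
After discarding $O(Q^{0.7})$ further primes we have
\begin{equation}\label{small}
|\E u_N|\le\tfrac14,\qquad|\E b_N|\le Q^{-1/3},\qquad|\E\chi_Nb_N|\le Q^{-1/3}.
\end{equation}

\emph{The contradiction.} Fewer than $Q^{3/4}$ primes have been discarded. Suppose that one is left. Since $|\lambda_f(m)|^2=\prod_{p\mid m}(1+\alpha_f(p))$ on $\mc M$, \eqref{diag} and \eqref{small} give $\E|b_N|^2\ge1/2$. By H\"older's inequality and \eqref{four},
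\begin{equation}\label{low}
\E|b_N|\ge(\E|b_N|^2)^{3/2}\,(\E|b_N|^4)^{-1/2}\gg Q^{-0.26}.
\end{equation}
Let $\mc B$ be the set of $m\in\mc M$ with $N\nmid m$ and $a_g(m)\ne0$, so that $\Pb(\mc B)<Q^{-2/3}$. The product in \eqref{dec} is non-negative. Thus, outside $\mc B$, the function $b_N$ has constant argument on each of the sets $\{\chi_N(m)=\pm1\}$. It vanishes on the multiples of $N$. Therefore
\[
\E|b_N|\le\sum_\pm\Bigl|\E\,\frac{1\pm\chi_N}{2}\,b_N\Bigr|+2\,\Pb(\mc B)^{3/4}(\E|b_N|^4)^{1/4}\le2Q^{-1/3}+2Q^{-0.37}.
\]
This contradicts \eqref{low}.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{main}}
Projection to an irreducible summand of $\rho$ does not lower $k(\rho)$ and creates no new non-zero coefficients. We choose a summand where $F$ is non-zero, and non-cuspidal if $n$ is even. So we may assume that $\rho$ is irreducible. By dyadic summation it suffices to treat $d\in(X/2,X]$ for large $X$. The asymptotic formulas then follow, because $\mc D_n$ has $\frac4{\pi^2}X+O(X^{1/2})$ elements up to $X$ for odd $n$, and $\frac2{\pi^2}X+O(X^{1/2})$ for even $n$.

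\subsubsection{The case $n$ odd}
Put $\eta=\min\{1/(100c_4),\,1/(2c_2c_4)\}$. Let $\mc Z$ be the set of $d\in\mc D_n\cap(X/2,X]$ which carry fewer than $Q^{1/7}$ classes $T$ with $a_F(T)\ne0$. Suppose that $\#\mc Z\ge X^{1-\delta_0}$, and take $e\mc M\subset\mc Z$ from Lemma~\ref{reg}. Then $e$ is odd, square-free and prime to every $m\in\mc M$, and $e^{c_2}\le Q^{1/2}$.

By Propositions~\ref{fam} and~\ref{uniq}, there are at least $Q^{5/6}-Q^{3/4}$ primes $N\le Q$ with
\[
\Pb\bigl(N\nmid m,\ a_{g_N}(m)\ne0\bigr)\ge Q^{-2/3}.
\]
So for some $m\in\mc M$ this event occurs for at least $\frac12Q^{1/6}$ primes $N$. Each of them gives a $T$ with $d_T=em$ and $a_F(T)\ne0$ which has a section of discriminant $N$. These $T$ are pairwise inequivalent by Lemma~\ref{two}, since $em>X/2>4Q^2$. This contradicts $em\in\mc Z$. The theorem follows for odd $n$, with the absolute constant $\delta=\min\{\delta_0,1/(7c_4)\}$.

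\subsubsection{The case $n$ even}
Here $C$ denotes constants depending only on $\rho$, and $Q$ is a small power of $X$ to be chosen afresh.

Realise $\rho$ over $\Q$. The space $M^n_\rho$ has a basis of forms with integral Fourier coefficients \cite[Ch.~V]{FC}. So $F=\sum\gamma_iF_i$, where the $F_i$ have integral coefficients and the $\gamma_i$ are linearly independent over $\Q$. Then $a_{F_i}(T)\ne0$ implies $a_F(T)\ne0$, and some $F_i$ is not cuspidal. We may thus assume that $F$ has integral coefficients. Fix a basis of $V^\circ$ consisting of integral linear forms.

The vectors $a_F\begin{psmallmatrix}0&0\\0&M\end{psmallmatrix}$ are the coefficients of the image of $F$ under Siegel's $\Phi$-operator. This is a non-zero form of odd degree $n-1$ and of weight at least $k=k(\rho)$. Hence there is a set $\mc N$ of $\gg Q/\log Q$ odd primes $N\le Q$, each of which equals $d_M$ for some reduced $M$ with $v=a_F\begin{psmallmatrix}0&0\\0&M\end{psmallmatrix}\ne0$. For $n\ge4$ this follows from the odd case. For $n=2$ it is \cite[Lem.~5.2]{BD} for elliptic cusp forms, and it is clear for non-cusp forms.

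Fix such $N$ and $M$. By \eqref{equi}, $v$ is fixed by all $\rho\begin{psmallmatrix}1&0\\ *&1_{n-1}\end{psmallmatrix}$. So $a_0=\beta(v)$ is a non-zero integer for some $\beta$ in our basis. Let $h$ belong to $\beta\circ\varphi_M$. Then $h_0$ has constant term $a_0$, which forces $k$ to be even. Put $r=k-n/2\ge1$, so that $\kappa=r+\frac12$. For $d\in\mc D_n$ the number $D=(-1)^rd$ is a fundamental discriminant.

The form $f=\sum_\mu h_\mu(4N\tau)$ is a multiple of the Fricke transform of $h_0\in M_\kappa\bigl(4N,\bigl(\frac{4N}{\cdot}\bigr)\bigr)$, so it has level $4N$ and trivial character. By \eqref{supp} it lies in Kohnen's plus space, and there is a sign $\epsilon_N$ such that $a_f(d)=0$ when $\left(\frac DN\right)=-\epsilon_N$. Split $h=h^{E}+h^{S}$ into its Eisenstein and cuspidal parts, both of which transform like $h$. Then $E=\sum_\mu h^E_\mu(4N\tau)$ has all the properties of $f$ just listed.

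Let $\mc H_r=\sum_m H(r,m)q^m$ be Cohen's series \cite{Co}; for $r=1$ it is the generating series of the Hurwitz class numbers. The Eisenstein part of the plus space of level $4N$ is spanned by $\mc H_r$ and $\mc H_r|U(N^2)$ if $r\ge2$, and by $\mc H_1|U(N^2)-N\mc H_1$ if $r=1$ (see \cite{WP} and \cite{Gr}). So $E=x\mc H_r+y\mc H_r|U(N^2)$ for some $x,y$. We have $H(r,0)=\zeta(1-2r)$, and for $d\in\mc D_n$,
\[
H(r,d)=L\bigl(1-r,\bigl(\tfrac D\cdot\bigr)\bigr),\qquad H(r,N^2d)=\bigl(1+N^{2r-1}-\bigl(\tfrac DN\bigr)N^{r-1}\bigr)H(r,d).
\]
The constant term and the vanishing property give
\[
(x+y)\,\zeta(1-2r)=a_0,\qquad x+y\,(1+N^{2r-1}+\epsilon_NN^{r-1})=0.
\]
Solving these, we find for $d\in\mc D_n$ with $\left(\frac DN\right)=\epsilon_N$ that
\begin{equation}\label{eis}
|a_E(d)|=\left|\frac{2a_0\,H(r,d)}{\zeta(1-2r)(1+\epsilon_NN^r)}\right|\gg N^{-r}d^{\,r-5/8}.
\end{equation}
The last step uses the functional equation, and Siegel's theorem if $r=1$.

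The coefficients $a_F(T)$ grow polynomially in $\mathrm{tr}\,T$. Since $M$ is reduced, this gives $c(d,\mu)\ll(N(1+d))^{C}$, and hence $x,y\ll N^C$. By \eqref{supp} an exponent $d$ determines $\pm\mu$. So the coefficients of $h^E$, and therefore those of $h^S$, are also $\ll(N(1+d))^C$. The $\SL(2,\Z)$-invariant function $(\Im\tau)^{\kappa}\sum_\mu|h^S_\mu(\tau)|^2$ is thus $\ll N^C$ on the standard fundamental domain, and hence everywhere. Parseval's identity gives
\[
\sum_{d\le X}|a_f(d)-a_E(d)|^2\ll N^CX^{r+1/2}.
\]
Comparing with \eqref{eis}, at most $O(N^CX^{3/4})$ of the $d\in\mc D_n\cap(X/2,X]$ with $\left(\frac DN\right)=\epsilon_N$ have $a_f(d)=0$. With this $C$, take $Q=X^{1/(8C+8)}$. Discarding these $d$ for all $N\in\mc N$ removes $O(X^{7/8})$ numbers.

Finally, expanding the square gives
\[
\sum_{d\le X}\Bigl(\sum_{N\in\mc N}\epsilon_N\Bigl(\frac{(-1)^rd}{N}\Bigr)\Bigr)^2\le X\,\#\mc N+Q^2(\#\mc N)^2\ll X\,\#\mc N .
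\]
Each $d$ has $O(\log X)$ prime factors. So, apart from $O(X/\#\mc N)$ further values of $d$, we have $\left(\frac DN\right)=\epsilon_N$ for at least a third of the $N\in\mc N$. Each such $N$ gives a $T$ with $d_T=d$ and $a_F(T)\ne0$ which has a section of discriminant $N$. These $T$ are pairwise inequivalent by Lemma~\ref{two}. As $\#\mc N\gg Q/\log Q$, the proof is complete. \qed

\begin{rmk}[Condition on the weight]\label{wts}
If $\rho$ is irreducible and $k(\rho)<n/2$, every $F\in M^n_\rho$ is singular \cite{Fr}, so $\mk S_F(X)$ is empty. Hence for odd $n\ge3$ and arbitrary $\rho$, the conclusion of Theorem~\ref{main} holds as soon as $a_F(T)\ne0$ for a single $T\in\Lambda_n^+$. For even $n$ the weight $n/2$ cannot be allowed. The theta series of an even unimodular lattice of rank $n$ has this weight, and it is supported on square discriminants.
\end{rmk}

\begin{rmk}[What remains]\label{open}
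It is natural to expect that the exceptional set in Theorem~\ref{main} is finite. Our argument averages over $d$ and does not give this.

For cusp forms of even degree the theorem fails in weight $n/2+1$, because of the theta series in \cite[Rem.~4.7]{BD}. In larger weight, let $F$ be the Ikeda lift \cite{Ik} of an elliptic eigenform $f$. By \cite{KZ}, for $d_T\in\mc D_n$ one has $a_F(T)\ne0$ exactly when the central value of $L(s,f)$ twisted by the discriminant $(-1)^{n/2}d_T$ is non-zero. So full density for these $F$ is the rank zero part of Goldfeld's conjecture for $f$, restricted to odd discriminants. We prove nothing about that.
\end{rmk}

\end{document}
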